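\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof that the massive harmonic explorer\\ converges to massive SLE$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarov and Smirnov predicted, and Papon proved, that the massive harmonic explorer converges to massive SLE$_4$. We give a simpler proof, for the same domains, masses and topologies. Tightness follows from comparing the quadratic variation of the martingale observable with the Dirichlet capacity of the explored set. The limit is then identified by applying It\^o's formula to the massless observable only. The convergence of the massless harmonic explorer is not used, and is recovered as a special case.
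\end{abstract}

\section{Introduction}

The harmonic explorer is a random lattice path whose turns are governed by a discrete harmonic function. Schramm and Sheffield \cite{SS} introduced it and showed that its scaling limit is SLE$_4$, one of the conformally invariant curves constructed in \cite{Sch}. Makarov and Smirnov \cite{MS} proposed to perturb such models by killing the underlying random walk at a rate of the order of the squared meshsize. They argued that the limiting curve then remains a Loewner evolution, whose driving function acquires an explicit drift. Chelkak and Wan \cite{CW} carried out this programme for the loop-erased random walk, and Papon \cite{Pap} did so for the harmonic explorer. To our knowledge, hers is the only complete proof for the latter model. The purpose of this paper is to give a simpler one.

\subsection{Main result}

Take a piece of the triangular lattice of meshsize $\delta$, and give the signs $+$ and $-$ to two complementary boundary arcs. The massive harmonic explorer follows the interface between the two signs. When it meets a vertex without a sign, it declares it to be $+$ with probability $1/2+H$, where $H$ is the value there of the discrete massive harmonic function equal to $\pm1/2$ on the vertices of sign $\pm$. Informally, the result is the following.

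\begin{theorem}[Papon \cite{Pap}]\label{thm_intro}
Let $\Omega$ be a bounded simply connected domain with marked boundary points $a$ and $b$, and let $m:\Omega\to[0,\infty)$ be bounded and continuous. In lattice approximations of $(\Omega,a,b)$, the massive harmonic explorer with mass $m$ converges in law, as $\delta\to0$, to massive SLE$_4$ with mass $m$ from $a$ to $b$ in $\Omega$.
\end{theorem}

Here massive SLE$_4$ is the curve whose driving function solves
\begin{equation}\label{SDE}
dW_t=2\,dB_t-F_t\,dt,\qquad W_0=0,\qquad F_t:=2\pi\int_{\Omega_t}m^2(w)P_t^m(w)h_t(w)\,dw .
\end{equation}
In this equation $B$ is a standard Brownian motion, $\Omega_t$ is the slit domain, $P_t^m$ is its massive Poisson kernel at the tip, and $h_t$ is the harmonic function equal to $1/2$ on the left of the tip and to $-1/2$ on its right. Section~\ref{sec_setup} contains the definitions, and the precise statement is Theorem~\ref{thm_final}. The coupling with the massive free field, which is a separate result of \cite{Pap}, is not discussed here.

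\subsection{Outline of the proof of Theorem \ref{thm_intro}}

We keep the three steps of \cite{Pap}, namely tightness, convergence of the observable and identification of the limit, and give a different argument for each.

For tightness, one has to bound the probability of an unforced annulus crossing \cite{KS}. Following \cite[Proposition~6.3]{SS}, the proof in \cite{Pap} finds a non-negative martingale that starts small and is large at the time of the crossing. This involves excursion measures, separate treatments of inward and outward crossings, and further estimates for the killing. We show instead that a crossing makes the \emph{quadratic variation} of such a martingale large. The quadratic variation dominates the capacity of the explored set, while the initial value is at most an effective conductance. Both are Dirichlet energies, so Section~\ref{sec_tight} needs no random walk estimate, and the mass only adds one term to the energy. Expressing the quadratic variation of an exploration martingale through Green functions is an idea that we borrow from work on the metric graph free field \cite{LW,DW,DWW}.

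In Section~\ref{sec_obs} we prove only weak convergence of the observable, which requires no equicontinuity. We record its martingale property by means of its terminal value, so that swallowed points need no stopping times.

In Section~\ref{sec_charac} we use the resolvent identity to transfer this martingale property to the massless function $h_t$, which is an explicit function of $W_t$. The classical Hadamard formula and Fubini's theorem give the drift of $h_t$, and we conclude by comparing different points, as in \cite{SS}. The massive observable is never differentiated. In particular, we need neither the massive Hadamard formula nor the Poisson kernel estimates of \cite{CW} on which \cite{Pap} relies. The formula for the drift and the proof that \eqref{SDE} is well posed are due to Makarov and Smirnov \cite[Section~3]{MS}.

Apart from classical potential theory and stochastic calculus, we use two results: the precompactness theorem of \cite{KS}, and the fact that SLE$_4$ does not touch the boundary \cite{RS}.

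\section{Setup}\label{sec_setup}

\subsection{Assumptions on the domains}\label{sec_domains}

Let $\Omega\subset\mathbb{C}$ be bounded and simply connected. Let $a$ and $b$ be distinct prime ends having radial limits, which we also call $a$ and $b$. Fix a conformal map $\phi:\Omega\to\HH$ with $\phi(a)=0$ and $\phi(b)=\infty$. The mass $m:\Omega\to[0,\infty)$ is bounded and continuous, and is extended by zero outside $\Omega$. The letter $C$ denotes constants that depend at most on $\Omega$ and $\sup m$.

For each $\delta$, let $V^\delta$ be a finite set of vertices of the triangular lattice $\delta\mathbb{T}$ with edge length $\delta$. Let $\Omega_\delta$ be the union of the open hexagons of side $\delta$ centred at these vertices. We assume that $\Omega_\delta$ is simply connected, and we mark the midpoints $a_\delta$ and $b_\delta$ of two of its boundary edges. Boundary points are understood as prime ends. We make two assumptions.
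\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} \emph{Carath\'eodory convergence.} There are conformal maps $\phi_\delta:\Omega_\delta\to\HH$, sending $a_\delta$ to $0$ and $b_\delta$ to $\infty$, such that $\phi_\delta^{-1}\to\phi^{-1}$ locally uniformly. Consequently $\phi_\delta\to\phi$ locally uniformly in $\Omega$.
\item\label{A2} \emph{Close approximation.} For each $r>0$ there is $w\in\Omega$ such that, for all small $\delta$, a path in $\Omega_\delta\cap\overline{B(a,r)}$ joins $a_\delta$ to $w$. The same holds for $b_\delta$ and $b$.
\end{enumerate}
These follow from the assumptions of \cite[Section~2.1]{Pap}, where \ref{A2} is required, as in \cite{Kar}, for a specific point $w$. The domains $\Omega_\delta$ need not be uniformly bounded.

\subsection{The discrete model}\label{sec_model}

We drop $\delta$ from the notation when it is fixed. Set $q=\delta^2m^2/4$ and $\mu=6q/(1-q)$.\footnote{In \cite{Pap}, $q=A_\delta m^2/(6\tan(\pi/6))$, where $A_\delta$ is the area of a dual face. This area is $\sqrt3\,\delta^2/2$, which gives our $q$. The numerical value printed there is different, but changing it only rescales $m$.} We take $\delta$ so small that $0\le\mu\le1$. Since $\Omega$ is bounded, $\sum_x\mu(x)\le C$. Define
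\[
Lf(x)=\sum_{y\sim x}\big(f(x)-f(y)\big)+\mu(x)f(x),\qquad
\cE(f)=\sum_{\text{edges }xy}\big(f(x)-f(y)\big)^2+\sum_x\mu(x)f(x)^2 .
\]
For finitely supported functions, the bilinear form of $\cE$ is $\cE(f,f')=\sum_x f(x)Lf'(x)$. The equation $Lf(x)=0$ reads $f(x)=\frac{1-q(x)}{6}\sum_{y\sim x}f(y)$. It expresses harmonicity for the simple random walk killed with probability $q$ at each step.

Give the sign $+$ to the boundary vertices on the clockwise arc from $a_\delta$ to $b_\delta$, and the sign $-$ to the other boundary vertices. The explorer $\gamma=\gamma_\delta$ starts at $\gamma(0)=a_\delta$. Let $V_n$ be the set of vertices of $V^\delta$ that have no sign after $n$ steps. Let $H_n$ equal $\pm1/2$ on the vertices of sign $\pm$ and satisfy $LH_n=0$ on $V_n$, so that $|H_n|\le1/2$.

The point $\gamma(n)$ is the midpoint of an edge with a $+$ on the left and a $-$ on the right. Let $v_n$ be the third vertex of the triangle ahead. If $v_n\in V_n$, it receives the sign $+$ with probability $p_n=H_n(v_n)+1/2$, and the sign $-$ otherwise. During $[n,n+1]$ the curve then moves, through the centre of the triangle, to the midpoint of the other side whose endpoints have opposite signs. It reaches $b_\delta$ after a bounded number $N$ of steps, and all processes are frozen from then on. The curve is simple and crosses each edge at most once.

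If $v_n\in V_n$, let $e_n$ be the function with
\[
e_n(v_n)=1,\qquad e_n=0\text{ off }V_n,\qquad Le_n=0\text{ on }V_{n+1}=V_n\setminus\{v_n\}.
\]
Otherwise set $e_n=0$. Let $\xi_n$ be the indicator that $v_n$ has sign $+$ at time $n+1$.

\begin{lemma}\label{lem_step}
We have $H_{n+1}-H_n=(\xi_n-p_n)e_n$, so $(H_n)_n$ is a martingale. If $f$ vanishes off $V_n$, then $\cE(f,e_n)=f(v_n)\cE(e_n)$; in particular the $e_n$ are $\cE$-orthogonal. If $v_n\in V_n$, then $1/6\le p_n\le5/6$ and $2\le\cE(e_n)\le7$.
\end{lemma}

\begin{proof}
Suppose that $v_n\in V_n$, the other case being trivial. The two sides of the first identity vanish off $V_n$, agree at $v_n$ and are annihilated by $L$ on $V_{n+1}$, so they are equal. The second identity holds because $Le_n=0$ on $V_n\setminus\{v_n\}$. Finally, $v_n$ has a neighbour of each sign. Hence $|H_n(v_n)|\le\frac16\cdot4\cdot\frac12$. Also $0\le e_n\le 1$, so $\cE(e_n)=Le_n(v_n)=\mu(v_n)+\sum_{y\sim v_n}(1-e_n(y))$ lies in $[2,7]$.
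\end{proof}

For a real time $\tau\in[0,N)$, let $D_\tau=\Omega_\delta\setminus\gamma[0,\tau]$. The tip $\gamma(\tau)$ and $b_\delta$ divide its boundary into a left arc $\partial^+D_\tau$ and a right arc $\partial^-D_\tau$. With $n=\lfloor\tau\rfloor+1$, the following facts relate $D_\tau$ to $V_n$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} An edge with an endpoint in $V_n$ lies in $D_\tau$, except possibly for its other endpoint.
\item\label{F2} A vertex of sign $\pm$ at time $n$ lies on $\partial^\pm D_\tau$, or is joined to it by a path in $D_\tau$ of diameter at most $2\delta$.
\item\label{F3} The vertices of $\delta\mathbb{T}$ outside $V_n$ form an infinite connected subgraph, which comes within $\delta$ of every point of $\partial D_\tau$.
\end{enumerate}
Indeed, an edge crossed by $\gamma[0,n]$ has two signed endpoints. A signed vertex lies on $\partial\Omega_\delta$, on an edge crossed by $\gamma[0,\tau]$, or on a triangle containing the tip. Lastly, $\Omega_\delta$ is simply connected and each $v_k$ is adjacent to a vertex that was signed earlier.

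\subsection{Loewner chains and massive harmonic functions}\label{sec_cont}

Let $W$ be a continuous real function on $[0,\infty)$ with $W_0=0$. Let $g_t:\HH\setminus K_t\to\HH$ solve the Loewner equation $\partial_tg_t=2/(g_t-W_t)$ with $g_0(z)=z$. The map $Z_t=g_t\circ\phi-W_t$ sends $\Omega_t=\phi^{-1}(\HH\setminus K_t)$ conformally onto $\HH$. On $\Omega_t$ we set
\[
h_t=\frac1\pi\arg Z_t-\frac12,\qquad P_t=\frac1\pi\operatorname{Im}\frac{-1}{Z_t},\qquad
G_t(z,w)=\frac1{2\pi}\log\bigg|\frac{Z_t(z)-\overline{Z_t(w)}}{Z_t(z)-Z_t(w)}\bigg| .
\]
Thus $G_t$ is the Dirichlet Green function of $-\Delta$ in $\Omega_t$. Let $G_t^m$ be that of $-\Delta+m^2$. All these functions are extended by zero outside $\Omega_t$. We regard kernels as integral operators and write $\langle u,v\rangle=\int_\Omega uv$.

The kernel $G_t^m$ is symmetric, with $0\le G_t^m\le G_t\le G_0$, and it satisfies the resolvent identity $G_t^m=G_t-G_tm^2G_t^m$. Since $\Omega$ is bounded and simply connected, $G_t1$ is bounded and tends to zero at $\partial\Omega_t$. Define
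\[
h_t^m=h_t-G_t^m(m^2h_t),\qquad P_t^m=P_t-G_t^m(m^2P_t).
\]
Then $h_t^m$ is the massive harmonic function with the boundary values of $h_t$, and $|h_t^m|\le1/2$. By the resolvent identity,
\begin{equation}\label{resolvent}
h_t^m+G_t(m^2h_t^m)=h_t .
\end{equation}
This equation has no other bounded solution. Indeed, if $u+G_t(m^2u)=0$, then pairing with $m^2u$ gives $mu=0$, because $G_t$ is non-negative definite, and hence $u=0$.

\section{Tightness}\label{sec_tight}

We first recall the criterion of Kemppainen and Smirnov, and then verify it.

\subsection{The crossing condition}

Curves are considered up to increasing reparametrization, with the distance $d_X$ given by the infimum of the uniform distance over parametrizations. For curves in $\overline{\HH}\cup\{\infty\}$ we use the spherical metric. Let $\gamma_\delta^\HH=\phi_\delta(\gamma_\delta)$, parametrized so that its half-plane capacity at time $t$ is $2t$, and let $W^\delta$ be its driving function. We consider three modes of convergence in law:
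\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} of $\gamma_\delta^\HH$, for the metric $d_X$;
\item\label{T2} of $\gamma_\delta^\HH$, uniformly on compact time intervals;
\item\label{T3} of $W^\delta$, uniformly on compact time intervals.
\end{enumerate}

Let $\tau$ be a stopping time and let $A=A(z_0,r,R)=\{r<|z-z_0|<R\}$ be an annulus such that $\overline{B(z_0,r)}$ meets $\partial D_\tau$. A component of $A\cap D_\tau$ is \emph{avoidable} if it does not disconnect $\gamma(\tau)$ from $b_\delta$ in $D_\tau$. An \emph{unforced crossing} of $A$ is a subarc of $\gamma[\tau,N]$ that joins the two boundary circles of $A$ inside an avoidable component.

\begin{theorem}[{\cite[Theorem~1.5, Corollary~1.7 and Proposition~2.6]{KS}}]\label{thm_KS}
Consider a family of random simple curves $\gamma_\delta$ from $a_\delta$ to $b_\delta$ in $\Omega_\delta$. Suppose that there is $M$ such that, for all $\delta$, $\tau$ and $A$ with $R\ge Mr$, the conditional probability of an unforced crossing given $\gamma_\delta[0,\tau]$ is less than $1/2$. Then the family is tight for each of \ref{T1}--\ref{T3}. Convergence in one of these senses implies convergence in the other two, and the limiting curve is driven by the limiting driving function.
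\end{theorem}

\begin{proposition}\label{prop_cross}
For the massive harmonic explorer, the conditional probability of an unforced crossing tends to zero as $R/r\to\infty$, uniformly in $\delta$, $\tau$ and $z_0$.
\end{proposition}

\subsection{Proof of the crossing estimate}

The main step is a general bound on how much of a given set the explorer can reveal. Condition on the first $n$ steps. For $x\in V_n$, let $d^\pm(x)$ be the number of neighbours of $x$ with sign $\pm$. For $K\subset V_n$ and $f:V_n\to\mathbb{R}$, set
\begin{align*}
\capa(K)&=\min\{\cE(u):u=1\text{ on }K,\ u=0\text{ off }V_n\},\\
\cE^+(f)&=\sum_{\text{edges }xy\text{ in }V_n}\big(f(x)-f(y)\big)^2+\sum_{x\in V_n}\big(\mu(x)+d^+(x)\big)f(x)^2 .
\end{align*}
In $\cE^+$, the edges leading to vertices of sign $-$ cost nothing.

\begin{lemma}\label{lem_cap}
Let $S\subset V_n$ and let $f=1$ on $S$. Then, conditionally on the first $n$ steps,
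\[
\PP\big(\capa(S\setminus V_N)\ge1/12\big)\le C\,\cE^+(f).
\]
\end{lemma}

\begin{proof}
Let $u:V_n\to[0,1]$ minimize $\cE^+$ among functions equal to $1$ on $S$, and extend it by zero. The function $(L-d^-)u$ vanishes on $V_n\setminus S$ by minimality. It is non-negative on $S$, where $u$ attains its maximum. Therefore $\nu:=Lu\ge0$ on $V_n$, and
\[
M_k=\sum_{x\in V_n}\nu(x)\big(H_k(x)+\tfrac12\big),\qquad k\ge n,
\]
is a non-negative martingale.

\emph{The initial value.} The function $H_n+\frac12$ equals $1$ on the $+$ vertices and $0$ on the $-$ vertices, and $L(H_n+\frac12)=\mu/2$ on $V_n$. Summation by parts gives the first equality below, in which all sums are over $V_n$:
\begin{equation}\label{initial}
M_n=\sum\big(\tfrac12\mu+d^+\big)u\le\sum(\mu+d^+)u=\sum(L-d^-)u=\sum u\,(L-d^-)u=\cE^+(u)\le\cE^+(f).
\end{equation}

\emph{The quadratic variation.} By Lemma~\ref{lem_step}, $M_{k+1}-M_k=(\xi_k-p_k)\alpha_k$, where $\alpha_k=\sum\nu e_k$. For $k\ge n$, let $u_k$ vanish off $V_k$ and solve $Lu_k=\nu$ on $V_k$. Then $u_n=u$, and $u_k\ge0$ by the maximum principle. As for $H_k$, uniqueness for the Dirichlet problem gives $u_k-u_{k+1}=u_k(v_k)e_k$. In particular $u_k\le u\le1$. By Lemma~\ref{lem_step} again,
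\[
\alpha_k=\cE(u_k,e_k)=u_k(v_k)\cE(e_k)\in[0,7].
\]
The function $u-u_N$ equals $1$ on $S\setminus V_N$ and vanishes off $V_n$. Since the $e_k$ are orthogonal and the non-zero ones have energy at least $2$,
\begin{equation}\label{QV}
\capa(S\setminus V_N)\le\cE(u-u_N)=\sum_{k=n}^{N-1}u_k(v_k)^2\cE(e_k)\le\frac12\sum_{k=n}^{N-1}\alpha_k^2 .
\end{equation}

\emph{Optional stopping.} By \eqref{initial} we may assume that $M_n<1$. Let $T$ be the first $k\ge n$ with $M_k\ge1$, or $N$ if there is none. Then $M_T\le8$ and $\PP(T<N)\le M_n$. As $p_k(1-p_k)\ge5/36$ whenever $\alpha_k\neq0$,
\[
\frac5{36}\,\EE\sum_{k=n}^{T-1}\alpha_k^2\le\EE[M_T^2]\le8M_n .
\]
Markov's inequality now gives $\PP\big(\sum_{k=n}^{N-1}\alpha_k^2\ge1/6\big)\le CM_n$. The lemma follows from \eqref{initial} and \eqref{QV}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_cross}]
We first dispose of very small radii; a similar argument appears in \cite{OAI}. Suppose that $r\le\delta/100$ and $R\ge20r$. The curve runs along the hexagonal lattice, so it can come within $2r$ of $\partial D_\tau$ after time $\tau$ only within arc length $4r$ of $\gamma(\tau)$ or of $b_\delta$. A crossing of $A$ therefore meets an arc of $\partial B(z_0,10r)\cap D_\tau$ that $\gamma[\tau,N]$ crosses exactly once. This arc separates $\gamma(\tau)$ from $b_\delta$, so the crossing is forced. Hence we may assume that $r\ge\delta/100$. We condition on the first $n=\lfloor\tau\rfloor+1$ steps.

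\emph{Choice of a smaller annulus.} Let $|x|$ denote the graph distance from $x$ to a vertex nearest to $z_0$. The set $\Sigma_j=\{|x|=j\}$ is a cycle of length $6j$. Fix an integer $\ell\ge1$. If $R/r$ is large enough in terms of $\ell$, then $A$ contains $\ell$ disjoint sets of the form
\[
A'=\{x:J\le|x|\le2^{2\ell+1}J\},\qquad J\in\mathbb{N},
\]
at distance more than $5\delta$ from $\partial A$. We choose one with $\sum_{A'}\mu\le C/\ell$.

\emph{Two properties of avoidable components.} The arcs $\partial^+D_\tau$ and $\partial^-D_\tau$ cannot both be accessible from an avoidable component, because a crosscut joining them separates $\gamma(\tau)$ from $b_\delta$. By symmetry between the signs, it suffices to consider crossings in the union $\mathcal{U}$ of the avoidable components from which $\partial^+D_\tau$ is not accessible. By \ref{F2}, no vertex within $\delta$ of $A'$ that has sign $+$ at time $n$ lies in $\mathcal{U}$ or is accessible from it. Put $X=V_n\cap\mathcal{U}$. Then:
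\begin{enumerate}[label=(\roman*)]
\item\label{pi} every neighbour of a vertex of $X\cap A'$ is in $X$ or has sign $-$ at time $n$;
\item\label{pii} if $\gamma[\tau,N]$ crosses $A$ in $\mathcal{U}$, then $X\setminus V_N$ meets every cycle $\Sigma_j\subset A'$.
\end{enumerate}
Property \ref{pi} follows from \ref{F1}. For \ref{pii}, the $+$ vertices on the left of the crossing form a lattice path that meets each of these cycles. Those in $A'$ are joined to the crossing by half-edges in $A\cap D_\tau$. So they did not have the sign $+$ at time $n$, and they belong to $X\setminus V_N$.

\emph{Two energy bounds.} We apply Lemma~\ref{lem_cap} with $S=\{x\in X:2^\ell J\le|x|\le2^{\ell+1}J\}$ and
\[
f(x)=\chi(|x|)\one_X(x),\qquad
\chi(j)=\Big(1-\frac1\ell\dist\big(\log_2(j/J),[\ell,\ell+1]\big)\Big)_+ .
\]
By \ref{pi}, $d^+f=0$, and $|f(x)-f(y)|\le|\chi(|x|)-\chi(|y|)|$ for every edge $xy$ in $V_n$. There are at most $Cj$ edges between $\Sigma_j$ and $\Sigma_{j+1}$. Hence
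\[
\cE^+(f)\le C\sum_{j=J}^{2^{2\ell+1}J}\frac{j}{(\ell j)^2}+\sum_{A'}\mu\le\frac C\ell .
\]
Now suppose that there is a crossing in $\mathcal{U}$, and let $2^\ell J\le j<2^{\ell+1}J$. The cycle $\Sigma_j$ meets $S\setminus V_N$ by \ref{pii}, and it meets the complement of $V_n$ by \ref{F3}. By Cauchy--Schwarz, a function equal to $1$ on the first set and to $0$ on the second has energy at least $1/(6j)$ on this cycle. Summing over $j$ gives $\capa(S\setminus V_N)\ge1/12$.

By Lemma~\ref{lem_cap}, the crossing has conditional probability at most $C/\ell$, and $\ell$ is arbitrary.
\end{proof}

\section{Scaling limit of the martingale observable}\label{sec_obs}

We view $H_n$ as a function on $\Omega$: it equals $H_n(x)$ on the dual face around $x\in V^\delta$, and zero elsewhere. It belongs to the set $\mathcal{B}=\{u\in L^2(\Omega):|u|\le1/2\}$, which is compact and metrizable in the weak topology. Let $U^\delta=H_N$ be the terminal value of the observable. By Section~\ref{sec_tight}, the pairs $(W^\delta,U^\delta)$ are tight.

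\begin{proposition}\label{prop_obs}
Let $(W,U)$ be a subsequential limit in law of $(W^\delta,U^\delta)$, and let $(\cF_t)$ be the filtration of $W$. For every $t\ge0$, almost surely,
\begin{equation}\label{closed}
\EE[U\mid\cF_t]=h_t^m\quad\text{almost everywhere in }\Omega_t .
\end{equation}
\end{proposition}

We deduce this from a deterministic statement. Given $t$, let $\tau$ be the time at which $\phi_\delta(\gamma_\delta[0,\tau])$ has half-plane capacity $2t$. Put $n=\lfloor\tau\rfloor+1$ and $H^{\delta,t}=H_n$.

\begin{lemma}\label{lem_obs}
Let $\gamma_\delta$ be possible trajectories of the explorer such that $W^\delta\to W$ uniformly on $[0,t]$. Then $H^{\delta,t}\to h_t^m$ weakly in $L^2(\Omega_t)$.
\end{lemma}

The proof uses two classical estimates.
\begin{itemize}
\item \emph{Wolff's lemma} (see \cite[Proposition~2.2]{Pom}). Let $\psi$ be a conformal map on a domain $D$, and let $z\in\mathbb{C}$ and $0<s_1<s_2$. For some $s\in(s_1,s_2)$, the set $\psi(D\cap\partial B(z,s))$ has spherical length at most $C(\log(s_2/s_1))^{-1/2}$. This is Cauchy--Schwarz together with the finiteness of the area of the sphere.
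\item \emph{The weak Beurling estimate} (see \cite[Proposition~2.11]{CS}). Suppose that an infinite connected subgraph of $\delta\mathbb{T}$ comes within distance $d$ of a vertex $z$. Then simple random walk from $z$ leaves $B(z,\rho)$ before hitting it with probability at most $C((d+\delta)/\rho)^\beta$, where $\beta>0$ is absolute.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem_obs}]
Let $Z^\delta=g_t^\delta\circ\phi_\delta-W_t^\delta$, where $g^\delta$ is the Loewner chain of $W^\delta$. This map sends $D_\tau$ onto $\HH$, and $\partial^-D_\tau$ onto the positive half-line. By \ref{A1} and the continuous dependence of the Loewner flow on its driving function, $Z^\delta\to Z_t$ locally uniformly in $\Omega_t$. By \ref{F2}, the vertices in any compact subset of $\Omega_t$ belong to $V_n$ for small $\delta$.

Let $u$ be a weak subsequential limit of $H^{\delta,t}$. For $\varphi\in C_c^\infty(\Omega_t)$ and small $\delta$, we have $\sum H_nL\varphi=\sum\varphi LH_n=0$. Taylor's formula gives $L\varphi=\frac32\delta^2(-\Delta+m^2)\varphi+O(\delta^3)$. Hence $\Delta u=m^2u$ in the sense of distributions. By Weyl's lemma, $u+G_t(m^2u)$ is a bounded harmonic function in $\Omega_t$, and we may take $u$ continuous. We claim that
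\begin{equation}\label{bv}
u(z)\to\tfrac12\ \text{ as }Z_t(z)\to\zeta\in(-\infty,0),\qquad u(z)\to-\tfrac12\ \text{ as }Z_t(z)\to\zeta\in(0,\infty).
\end{equation}
Since $G_t(m^2u)$ vanishes at the boundary, this gives $u+G_t(m^2u)=h_t$. The uniqueness in \eqref{resolvent} then gives $u=h_t^m$.

By symmetry, it suffices to prove \eqref{bv} for $\zeta<0$. Fix $z_*\in\Omega_t$ and a small $\rho>0$. Consider $z\in\Omega_t$ with $|Z_t(z)-\zeta|<|\zeta|/2$ and $d(z):=\dist(z,\partial\Omega_t)<\rho/10$. By Koebe's theorem, $\dist(z,\partial D_\tau)\le5d(z)$ for small $\delta$. Let $E$ be the component of $z$ in $D_\tau\cap B(z,2\rho)$.

Apply Wolff's lemma to $Z^\delta$, with $s_1=2\rho$ and $s_2=\sqrt\rho$. Some arc of the resulting circle is a crosscut of $D_\tau$ that separates $E$ from $z_*$. Its image has spherical length at most $C(\log(1/\rho))^{-1/2}$, while $Z^\delta(z_*)\to Z_t(z_*)\in\HH$. So $Z^\delta(E)$ has small spherical diameter. If $\rho$ is small enough in terms of $\zeta$ and $z_*$, it follows that $Z^\delta(E)$ stays away from $[0,\infty]$. Thus $\partial^-D_\tau$ is not accessible from $E$.

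Start a random walk at the vertex nearest to $z$. By \ref{F1} and \ref{F2}, if it reaches a signed vertex before leaving $B(z,\rho)$, then the first such vertex has sign $+$. The walk leaves this ball after $O(\rho^2/\delta^2)$ steps on average, so it is killed before doing so with probability at most $C\rho^2$. With \ref{F3} and the weak Beurling estimate, we obtain
\[
\liminf_{\delta\to0}H^{\delta,t}(z)\ge\tfrac12-C\big(d(z)/\rho\big)^\beta-C\rho^2 .
\]
By Fatou's lemma, $u$ satisfies the same lower bound, and $u\le1/2$. Letting $Z_t(z)\to\zeta$ and then $\rho\to0$ proves \eqref{bv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_obs}]
Let $Q\subset\Omega$ be a closed dyadic square. The driving functions for which $Q\subset\Omega_t$ form an open subset of $C[0,t]$. Let $Y$ be a bounded continuous function on $C[0,t]$ that vanishes outside this set. The step $n$ that defines $H^{\delta,t}$ is a bounded stopping time, and the first $n$ steps determine $W^\delta$ on $[0,t]$. By optional stopping,
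\[
\EE\big[Y(W^\delta)\langle\one_Q,U^\delta\rangle\big]=\EE\big[Y(W^\delta)\langle\one_Q,H^{\delta,t}\rangle\big].
\]
Skorokhod's representation, Lemma~\ref{lem_obs} and bounded convergence give
\[
\EE[Y(W)\langle\one_Q,U\rangle]=\EE[Y(W)\langle\one_Q,h_t^m\rangle].
\]
Thus $\langle\one_Q,\EE[U\mid\cF_t]\rangle=\langle\one_Q,h_t^m\rangle$ almost surely on $\{Q\subset\Omega_t\}$. There are countably many squares $Q$, so \eqref{closed} follows.
\end{proof}

\section{Characterization of the limiting curve}\label{sec_charac}

We check that \eqref{SDE} is well posed, show that \eqref{closed} implies \eqref{SDE}, and then conclude.

\subsection{Hadamard's formula and the drift}

Let $W$ be any continuous driving function. Differentiating the formula for $G_t$ gives Hadamard's formula $\partial_tG_t(z,w)=-2\pi P_t(z)P_t(w)$ for distinct $z,w\in\Omega_t$. If $w$ is swallowed before $z$, then $\operatorname{Im}Z_t(w)\to0$, and hence $G_t(z,w)\to0$, at the swallowing time. With our convention of extension by zero, we therefore have
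\begin{equation}\label{Hadamard}
G_t(z,w)=G_0(z,w)-2\pi\int_0^tP_s(z)P_s(w)\,ds,\qquad z\in\Omega_t,\ w\in\Omega\setminus\{z\}.
\end{equation}
The next lemma is from \cite[Section~3]{MS}. We include its short proof.

\begin{lemma}\label{lem_SDE}
For every $W$, we have $\int_0^\infty\langle m^2,P_t\rangle^2\,dt\le C$, and
\begin{equation}\label{drift}
F_t=2\pi\langle m^2P_t,h_t^m\rangle\quad\text{for almost every }t.
\end{equation}
Equation \eqref{SDE} has a weak solution, which is unique in law. This law is equivalent to that of $(2B_t)_{t\ge0}$.
\end{lemma}

\begin{proof}
Since $G_t\ge0$, Hadamard's formula gives $2\pi\int_0^\infty P_t(z)P_t(w)\,dt\le G_0(z,w)$. Integrating against $m^2(z)m^2(w)$ yields the first bound. Whenever $\langle m^2,P_t\rangle<\infty$, Fubini's theorem and the symmetry of $G_t^m$ give $\langle m^2P_t^m,h_t\rangle=\langle m^2P_t,h_t^m\rangle$, which is \eqref{drift}. We set $F_t=0$ at the remaining times.

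Thus $F$ is a progressively measurable functional of $W$, and $\int_0^\infty F_t^2\,dt\le C$ for every path. By Novikov's criterion and Girsanov's theorem, \eqref{SDE} has a weak solution, and the law of any solution has density $\exp\big(-\frac14\int_0^\infty F_t\,dW_t-\frac18\int_0^\infty F_t^2\,dt\big)$ with respect to the law of $2B$.
\end{proof}

\subsection{Martingale characterization}

\begin{proposition}\label{prop_charac}
Let $W$ be a continuous process with $W_0=0$. Suppose that \eqref{closed} holds for every $t$, for some random element $U$ of $\mathcal{B}$. Then $W$ is a weak solution of \eqref{SDE}.
\end{proposition}

\begin{proof}
By \eqref{closed} and truncation,
\begin{equation}\label{swap}
\EE\langle\psi,U\rangle=\EE\langle\psi,h_t^m\rangle
\end{equation}
for every $\cF_t$-measurable random function $\psi$ that vanishes off $\Omega_t$ and satisfies $\EE\|\psi\|_{L^1}<\infty$.

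Fix $T>0$ and let $O=\{z\in\Omega:\operatorname{Im}\phi(z)>2\sqrt T\}$. The quantity $(\operatorname{Im}Z_t(z))^2+4t$ is non-decreasing in $t$. Hence $O\subset\Omega_T$, and for each $z\in O$ the process $P_t(z)$ is bounded on $[0,T]$ by a deterministic constant.

\emph{The drift of the massless observable.} Fix $z\in O$. Let $\varphi$ be the uniform probability density on a closed disc in $O$ centred at $z$, and set $\psi_t=\varphi+m^2G_t\varphi$. For $t\le T$ this function is bounded and vanishes off $\Omega_t$. The mean value property of $h_t$ and $P_t$, together with \eqref{resolvent} and \eqref{Hadamard}, gives for $s\le t\le T$
\[
h_t(z)=\langle\psi_t,h_t^m\rangle,\qquad \psi_t-\psi_s=-2\pi\int_s^tP_r(z)\,m^2P_r\,dr .
\]
Let $\Gamma\in\cF_s$. Applying \eqref{swap} at times $s$ and $t$, and then at almost every time $r\in[s,t]$, we find
\begin{align*}
\EE\big[\one_\Gamma\,(h_t(z)-h_s(z))\big]
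&=\EE\big[\one_\Gamma\langle\psi_t-\psi_s,U\rangle\big]\\
&=-2\pi\int_s^t\EE\big[\one_\Gamma P_r(z)\langle m^2P_r,U\rangle\big]\,dr
=-\int_s^t\EE\big[\one_\Gamma P_r(z)F_r\big]\,dr .
\end{align*}
The last step uses \eqref{drift}, and all integrals converge absolutely by Lemma~\ref{lem_SDE}. Therefore
\begin{equation}\label{mart}
h_t(z)+\int_0^tP_r(z)F_r\,dr,\qquad t\le T,
\end{equation}
is a continuous martingale.

\emph{The driving function.} Write $g_t(\phi(z))=x_t+iy_t$, a $C^1$ function of $t$. Then $W_t=x_t-y_t\cot(\pi h_t(z)+\pi/2)$, so \eqref{mart} shows that $W$ is a semimartingale on $[0,T]$. Set $A_t=\langle W\rangle_t-4t$. It\^o's formula for $\log Z_t(z)$ gives
\[
dh_t(z)=P_t(z)\Big(dW_t+\operatorname{Re}\frac1{Z_t(z)}\,dA_t\Big).
\]
Since $P_t(z)>0$, comparison with \eqref{mart} shows that
\[
W_t+\int_0^tF_r\,dr+\int_0^t\operatorname{Re}\frac1{Z_r(z)}\,dA_r
\]
is a local martingale for every $z\in O$. The difference of two of these processes is a continuous local martingale of finite variation, so it vanishes. Hence, almost surely, for $|dA|$-almost every $r\le T$, the function $\operatorname{Re}(1/Z_r)$ is constant on a countable dense subset of $O$. This is impossible for a non-constant holomorphic function $1/Z_r$, so $A=0$ on $[0,T]$.

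As $T$ is arbitrary, $W_t+\int_0^tF_r\,dr$ is a continuous local martingale with quadratic variation $4t$. By L\'evy's theorem, it is twice a standard Brownian motion.
\end{proof}

\subsection{Precise statement and proof of Theorem \ref{thm_intro}}

\begin{theorem}\label{thm_final}
Let $\Omega$, $a$, $b$, $m$ and $(\Omega_\delta,a_\delta,b_\delta)$ be as in Section~\ref{sec_domains}, and let $\gamma_\delta$ be the massive harmonic explorer. As $\delta\to0$, the curve $\gamma_\delta^\HH$ converges in law, in each of the senses \ref{T1}--\ref{T3}, to a curve $\gamma^\HH$. Its driving function is the unique weak solution of \eqref{SDE}, whose law is absolutely continuous with respect to that of $2B$.

Moreover, $\phi^{-1}(\gamma^\HH)$ is almost surely a curve from $a$ to $b$ in $\overline\Omega$, and $\gamma_\delta$ converges to it in law for the metric $d_X$. Its law is absolutely continuous with respect to SLE$_4$ in $(\Omega,a,b)$.
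\end{theorem}

In \cite{Pap}, the passage from $\HH$ to $\Omega$ is made through a general theorem of Karrila \cite{Kar}. As he points out, the question is easier when the limit avoids the boundary. In our case it is enough to control the two ends of the curve.

\begin{lemma}\label{lem_ends}
For each $\eps>0$ there is $s_0>0$ such that, for all small $\delta$, with probability at least $1-2\eps$,
\[
\gamma_\delta\cap\{|\phi_\delta|<s_0\}\subset B(a,\eps)\qquad\text{and}\qquad\gamma_\delta\cap\{|\phi_\delta|>1/s_0\}\subset B(b,\eps).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop_cross} with $\tau=0$, choose $r<\eps/2$ such that an unforced crossing of $A=A(a,2r,\eps)$ has probability at most $\eps$ for small $\delta$. Take a point $w$ and a path from $a_\delta$ to $w$ as in \ref{A2}. Wolff's lemma, applied to $\phi_\delta^{-1}$, gives $s\in(s_0,|\phi(w)|/2)$ such that the crosscut $\sigma=\{|\phi_\delta|=s\}$ has spherical length tending to zero with $s_0$, uniformly in $\delta$. For small $\delta$ this crosscut separates $a_\delta$ from $w$, so it meets the path. Thus $\sigma\subset B(a,2r)$ if $s_0$ is small.

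The components of $A\cap\Omega_\delta$ lying in $\{|\phi_\delta|<s\}$ are avoidable: one can follow the path up to $\sigma$ and continue to $b_\delta$ in $\{|\phi_\delta|\ge s\}$. Suppose that $\gamma_\delta$ visits $\{|\phi_\delta|<s\}\setminus B(a,\eps)$. The arc traced since its previous visit to $\overline{B(a,2r)}$ does not meet $\sigma$, so it crosses $A$ in one of these components. This has probability at most $\eps$. The argument at $b$ is the same, with $-1/\phi_\delta$ in place of $\phi_\delta$ and with the curve read backwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_final}]
By Proposition~\ref{prop_cross} and Theorem~\ref{thm_KS}, the pairs $(W^\delta,U^\delta)$ are tight. By Propositions~\ref{prop_obs} and~\ref{prop_charac}, every subsequential limit of $W^\delta$ solves \eqref{SDE}. Lemma~\ref{lem_SDE} then gives the convergence of $W^\delta$ and the absolute continuity. Theorem~\ref{thm_KS} gives the convergence in the senses \ref{T1} and \ref{T2}.

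By Skorokhod's representation, we may parametrize the curves by $[0,1]$ so that, almost surely, $\gamma_\delta^\HH\to\gamma^\HH$ uniformly in the spherical metric. Apart from its endpoints, SLE$_4$ stays in $\HH$ \cite{RS}. By absolute continuity, so does $\gamma^\HH$. Hence \ref{A1} implies that $\gamma_\delta\to\gamma:=\phi^{-1}(\gamma^\HH)$ uniformly on $[\eta,1-\eta]$, for every $\eta>0$.

Fix $\eps>0$, and let $s_0$ and the event $\Gamma_\delta$ be given by Lemma~\ref{lem_ends}. Choose a random $\eta>0$ such that $|\gamma^\HH|<s_0/2$ on $[0,\eta]$ and $|\gamma^\HH|>2/s_0$ on $[1-\eta,1]$. On $\Gamma_\delta$, for small $\delta$, the corresponding pieces of $\gamma_\delta$ lie in $B(a,\eps)$ and $B(b,\eps)$. Along any sequence $\delta\to0$, the event $\Gamma=\limsup\Gamma_\delta$ has probability at least $1-2\eps$, and on $\Gamma$ the corresponding pieces of $\gamma$ lie in the closures of these balls. Since $\eps$ is arbitrary, $\gamma$ almost surely extends continuously to $[0,1]$, with endpoints $a$ and $b$. Finally, $d_X(\gamma_\delta,\gamma)\le2\eps+o(1)$ on $\Gamma_\delta\cap\Gamma$, an event of probability at least $1-4\eps$. Thus $d_X(\gamma_\delta,\gamma)\to0$ in probability.
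\end{proof}

\end{document}
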